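\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Xs}{\mathsf{X}}
\newcommand{\seq}[1]{\{#1\}_{s\in\omega}}

\title{Speedability and randomness of d.c.e.\ reals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real is d.c.e.\ if it is the limit of a computable sequence of rationals with finite variation. Such a sequence is \emph{speedable} if running through it faster, in a computable way, reduces the error by a fixed factor infinitely often. Barmpalias, Fang, Merkle, and Titov proved that for a d.c.e.\ real, three notions of speedability are all equivalent to not being Martin-L\"of random.

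We give a short proof of their theorem that uses nothing about randomness beyond its description by tests. One direction comes from extrapolating linearly between two approximations, and the other from adding an explicitly defined summable sequence to a given approximation. The second argument also shows that every computably approximable real has a $0$-speedable computable approximation.
\end{abstract}

\section{Introduction}

\subsection{D.c.e.\ reals and Martin-L\"of randomness}
We consider reals $\gamma$ in $(0,1)$. A \emph{computable approximation}, or \emph{c.a.\ approximation}, of $\gamma$ is a computable sequence $\seq{a_s}$ of rationals with limit $\gamma$. We call it \emph{left-c.e.}\ if it never decreases, \emph{right-c.e.}\ if it never increases, and \emph{d.c.e.}\ if its \emph{variation} $\sum_s|a_{s+1}-a_s|$ is finite. A real is called c.a., left-c.e., right-c.e., or d.c.e.\ when it has an approximation of that kind.

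Throughout, \emph{random} means Martin-L\"of random. The two standard descriptions of this notion by tests are recalled in Section~\ref{sec:notation}.

\subsection{Convergence rate of random d.c.e.\ reals}
Rettinger and Zheng~\cite{RZ} observed that a d.c.e.\ approximation of a random real eventually stays on one side of its limit; see also \cite[Theorem~9.2.4]{DH}. Barmpalias and Lewis-Pye~\cite{BL} proved a much deeper result about left-c.e.\ approximations, which Miller~\cite{Miller} extended as follows.

\begin{theorem}[Barmpalias and Lewis-Pye, Miller]\label{thm:limit}
Let $\seq{\Omega_s}$ be a left-c.e.\ approximation of a random real $\Omega$, and let $\seq{a_s}$ be a d.c.e.\ approximation of $\gamma$. Then $(\gamma-a_s)/(\Omega-\Omega_s)$ converges. The limit does not depend on the choice of $\seq{a_s}$, and it is nonzero exactly when $\gamma$ is random.
\end{theorem}

Andreev and Shen~\cite{AS} derived the convergence in the left-c.e.\ case from Bishop's upcrossing inequality. We will use neither Theorem~\ref{thm:limit} nor any such inequality.

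\subsection{Notions of speedability}
The following definitions are those of Barmpalias, Fang, Merkle, and Titov~\cite{BFMT}. An \emph{order} is an unbounded nondecreasing function $\Nat\to\Nat$.

\begin{definition}
Let $\rho\in[0,1)$ be rational. A computable approximation $\seq{a_s}$ of an irrational real $\gamma$ is \emph{$\rho$-speedable via} a computable order $f$ if
\[
\liminf_{s\to\infty}\left|\frac{\gamma-a_{f(s)}}{\gamma-a_s}\right|\le\rho .
\]
It is \emph{$\rho$-speedable} if there is such an $f$, and \emph{speedable} if there are such $\rho$ and $f$. Approximations of rational numbers count as $\rho$-speedable by convention.
\end{definition}

\begin{definition}
Let $\Xs$ be one of left-c.e., d.c.e., and c.a. An $\Xs$ real $\gamma$ is
\begin{itemize}
\item \emph{$\Xs$ speedable} if some $\Xs$ approximation of $\gamma$ is speedable;
\item \emph{strongly $\Xs$ $\rho$-speedable} if some $\Xs$ approximation of $\gamma$ is $\rho$-speedable via $s\mapsto s+1$;
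\item \emph{fully $\Xs$ speedable} if every $\Xs$ approximation of $\gamma$ is speedable;
\item \emph{weakly $\Xs$ speedable} if $\liminf_s|\gamma-b_s|/|\gamma-a_s|<1$ for some $\Xs$ approximations $\seq{a_s}$ and $\seq{b_s}$ of $\gamma$.
\end{itemize}
\end{definition}

Merkle and Titov~\cite{MT} introduced left-c.e.\ speedability and showed that it excludes randomness. The converse fails, by a result of H\"olzl and Janicki~\cite{HJ}. The main theorem of~\cite{BFMT}, stated below as Theorem~\ref{thm:main}, says that the converse does hold for d.c.e.\ approximations, even with $\rho=0$ and the order $s\mapsto s+1$.

\subsection{Our proofs and outline of the paper}
The theorems below are due to the authors of~\cite{BFMT}, and our contribution is to simplify the proofs. Section~\ref{sec:main} contains the complete proof of Theorem~\ref{thm:main}, which has two nontrivial directions.

That random reals are not weakly d.c.e.\ speedable is proved twice in~\cite{BFMT}. One proof quotes Theorem~\ref{thm:limit}. The other starts from the observation of Rettinger and Zheng, extracts a speed-up function, iterates it to partition $\Nat$ into blocks, and builds a Solovay test from the blocks. We instead apply the observation of Rettinger and Zheng to the sequence $a_s+N(b_s-a_s)$, after which one line of algebra remains. Asking on which side of its limit a linear combination of approximations lies is an idea from~\cite{BL,Miller}. It suffices by itself here because $a_s$ and $b_s$ have the \emph{same} limit, so the combination converges to a real already known to be random.

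For the other direction we keep the idea of~\cite{BFMT} of inserting short detours whose lengths are read off from a Martin-L\"of test. We also use the classical device of waiting for the approximation to enter an interval of the test (see \cite[Section~5]{AS} and \cite[Section~4]{BFMT}). The construction in~\cite{BFMT} makes the levels of the test disjoint, selects a subsequence, and serves one unused string per stage, and it must then verify that no relevant string waits forever. We notice that one detour can serve any number of intervals at once. No scheduling is then needed, and the detour lengths are given by a formula.

The rest of the paper is not needed for Theorem~\ref{thm:main}. In Section~\ref{sec:full} we shorten the proof from~\cite{BFMT} that two-sided approximations are speedable. In Section~\ref{sec:ca} we reuse the formula for the detours to show that all c.a.\ reals are strongly c.a.\ $0$-speedable, which in~\cite{BFMT} takes a separate priority-style construction.

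\subsection{Notation}\label{sec:notation}
We allow the terms of an approximation to leave $[0,1]$, whereas~\cite{BFMT} does not. Since the limit lies in $(0,1)$, the approximations we construct meet the stricter convention after finitely many initial terms are deleted.

We write $|I|$ for the length of an interval $I$. For a binary string $\sigma$, let $I_\sigma$ be the open interval $(0.\sigma,\ 0.\sigma+2^{-|\sigma|})$. Thus an irrational real lies in $I_\sigma$ exactly when $\sigma$ is a prefix of its binary expansion. We use the following standard facts~\cite[Chapter~6]{DH}.
\begin{itemize}
\item An irrational real $\gamma$ is nonrandom if and only if it fails a \emph{Martin-L\"of test}. This means that there are uniformly c.e.\ sets of strings $U_k$ such that, for every $k$, we have $\sum_{\sigma\in U_k}|I_\sigma|\le2^{-k}$ and $\gamma\in I_\sigma$ for some $\sigma\in U_k$.
\item A \emph{Solovay test} is a computable sequence of closed intervals with rational endpoints and finite total length. A random real lies in only finitely many terms of such a sequence.
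\item Computable reals, and in particular rationals, are nonrandom.
\end{itemize}

\section{D.c.e.\ speedability}

\subsection{Equivalence with nonrandomness}\label{sec:main}

\begin{theorem}[Barmpalias, Fang, Merkle, and Titov]\label{thm:main}
Let $\gamma$ be a d.c.e.\ real. Each of the following statements implies the others.
\begin{enumerate}
\item[(i)] $\gamma$ is strongly d.c.e.\ $0$-speedable.
\item[(ii)] $\gamma$ is d.c.e.\ speedable.
\item[(iii)] $\gamma$ is weakly d.c.e.\ speedable.
\item[(iv)] $\gamma$ is nonrandom.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\gamma$ is rational, then (iv) holds, and $a_s=\gamma(1-2^{-s^2})$ and $b_s=a_{s+1}$ witness (i)--(iii). So let $\gamma$ be irrational. The implication (i)\,$\Rightarrow$\,(ii) is trivial. For (ii)\,$\Rightarrow$\,(iii) take $b_s=a_{f(s)}$, whose variation is at most that of $\seq{a_s}$. Lemma~\ref{lem:random} below gives (iii)\,$\Rightarrow$\,(iv), and Lemma~\ref{lem:nonrandom} gives (iv)\,$\Rightarrow$\,(i).
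\end{proof}

\begin{lemma}\label{lem:random}
If $\seq{a_s}$ and $\seq{b_s}$ are d.c.e.\ approximations of a random real $\gamma$, then
\[
\liminf_{s\to\infty}\frac{\gamma-b_s}{\gamma-a_s}\ge1 .
\]
\end{lemma}

\begin{proof}
Fix an integer $N\ge1$ and let
\[
c_s=a_s+N(b_s-a_s).
\]
This sequence is computable, has finite variation, and converges to $\gamma$.

The closed intervals between $a_s$ and $a_{s+1}$ form a Solovay test, so only finitely many of them contain $\gamma$. Hence $a_s$ eventually stays strictly on one side of $\gamma$, and for the same reason so does $c_s$. The two sides agree. Otherwise $\gamma$ would lie between $a_s$ and $c_s$ for all $s$ beyond some $s_0$, and we could compute $\gamma$ to within $2^{-n}$ by searching for $s>s_0$ with $|a_s-c_s|<2^{-n}$. Therefore, for almost all $s$,
\[
0<\frac{\gamma-c_s}{\gamma-a_s}=1-N+N\,\frac{\gamma-b_s}{\gamma-a_s},
\qquad\text{that is,}\qquad
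\frac{\gamma-b_s}{\gamma-a_s}>1-\frac1N .
\]
As $N$ was arbitrary, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:nonrandom}
Every irrational nonrandom d.c.e.\ real $\gamma$ is strongly d.c.e.\ $0$-speedable.
\end{lemma}

\begin{proof}
Fix a d.c.e.\ approximation $\seq{a_s}$ of $\gamma$ and a Martin-L\"of test $\{U_k\}_{k\in\omega}$ that $\gamma$ fails. List the pairs $(k,\sigma)$ with $\sigma\in U_{2k}$ effectively and without repetition. If $(k,\sigma)$ is the $n$th pair, let $I_n=I_\sigma$ and $w_n=2^k|I_n|$. Then $\sum_n w_n\le\sum_k2^k2^{-2k}=2$, and
\begin{equation}\label{eq:heavy}
\text{for every $m$ there is an $n$ with $\gamma\in I_n$ and $w_n\ge m|I_n|$.}
\end{equation}

\textbf{Construction:} Let $t(n)$ be the least $s\ge n$ with $a_s\in I_n$, if there is one. With $\max\emptyset=0$, define
\begin{equation}\label{eq:detour}
\delta_s=\max\{w_n : t(n)=s\},\qquad c_{2s}=a_s+\delta_s,\qquad c_{2s+1}=a_s .
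\end{equation}

\textbf{Verification:} The condition $t(n)=s$ is decidable and implies $n\le s$, so $\seq{c_s}$ is computable. Each $n$ contributes to at most one $\delta_s$, so $\sum_s\delta_s\le\sum_nw_n\le2$. Thus $\seq{c_s}$ converges to $\gamma$, and its variation is at most $\sum_s|a_{s+1}-a_s|+2\sum_s\delta_s<\infty$.

Given $m\ge2$, take $n$ as in~\eqref{eq:heavy}. Since $I_n$ is open and contains $\gamma$, the index $s=t(n)$ exists. Both $a_s$ and $\gamma$ lie in $I_n$, so $\delta_s\ge w_n\ge m|\gamma-a_s|$. Consequently
\begin{equation}\label{eq:ratio}
\left|\frac{\gamma-c_{2s+1}}{\gamma-c_{2s}}\right|
\le\frac{|\gamma-a_s|}{\delta_s-|\gamma-a_s|}\le\frac1{m-1}.
\end{equation}
The quotients $|\gamma-c_{s+1}|/|\gamma-c_s|$ are positive because $\gamma$ is irrational, and by~\eqref{eq:ratio} their infimum is $0$. Hence their limit inferior is $0$.
\end{proof}

\subsection{Full speedability}\label{sec:full}
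An approximation is \emph{two-sided} if it has infinitely many terms strictly on each side of its limit. By \cite[Lemma~2.4]{BFMT}, two-sided computable approximations are speedable. The orders and the last-visit indices in the following proof are taken from there. We observe that three orders suffice, which removes the packing argument. This proves the lemma as stated in~\cite{BFMT}, although the longer argument there gives every $\rho>0$.

\begin{lemma}\label{lem:twosided}
A two-sided computable approximation $\seq{a_s}$ is $5/6$-speedable.
\end{lemma}

\begin{proof}
Suppose not. Then the limit $\gamma$ is irrational, and for each computable order $f$ there is an $n_f$ with
\begin{equation}\label{eq:slow}
|\gamma-a_{f(n)}|>\tfrac56\,|\gamma-a_n|\qquad\text{for all }n\ge n_f .
\end{equation}
Let $B_f(n)$ be the closed interval with center $a_{f(n)}$ and radius $|a_{f(n)}-a_n|/3$. If $\gamma\in B_f(n)$, the triangle inequality gives $|\gamma-a_{f(n)}|\le|\gamma-a_n|/2$. So $\gamma\notin B_f(n)$ for $n\ge n_f$.

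Let $f_0(n)=n+1$. For $i=1,2$, let $f_i(n)$ be the least $m>n$ such that $a_m$ avoids all intervals $B_{f_j}(\ell)$ with $j<i$ and $n_{f_j}\le\ell\le n$. Such an $m$ exists because these finitely many closed intervals miss $\gamma$. The constraints on $m$ only grow with $n$, so $f_i$ is a computable order.

Choose $s\ge\max_i n_{f_i}$ with $a_s<\gamma<a_{s+1}$. For the remaining estimates, use affine coordinates in which $\gamma=0$ and $a_{s+1}=1$. Then $B_{f_0}(s)$ contains $[2/3,1]$. Let $u$ be the last index with $a_u\ge1$, so that $u>s$, and put $x=a_{f_1(u)}$. We have $x<1$ and $x\notin B_{f_0}(s)$, hence $x<2/3$. Since $|x|>5/6$ by~\eqref{eq:slow}, it follows that $x<-5/6$. Moreover, $B_{f_1}(u)$ contains $[x,2x/3]$.

Now let $v$ be the last index with $a_v\le x$, so that $v>u$, and put $y=a_{f_2(v)}$. Then $x<y<1$, and $y$ avoids $B_{f_0}(s)$ and $B_{f_1}(u)$. Hence $2x/3<y<2/3$. Using $|x|>5/6$ we get $|y|<\frac45|x|\le\frac45|a_v|$, contrary to~\eqref{eq:slow}.
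\end{proof}

\begin{corollary}[Barmpalias, Fang, Merkle, and Titov]
Let $\Xs$ be d.c.e.\ or c.a. Every $\Xs$ real that is neither left-c.e.\ nor right-c.e.\ is fully $\Xs$ speedable.
\end{corollary}

\begin{proof}
If a computable approximation is not two-sided, then the running maxima or running minima of one of its tails form a monotone approximation of the same real. So Lemma~\ref{lem:twosided} applies to all computable approximations of the given real.
\end{proof}

\section{C.a.\ speedability}\label{sec:ca}
When the variation need not be finite, the weights $w_n$ only have to tend to $0$. Condition~\eqref{eq:heavy} can then be met for every irrational real.

\begin{theorem}[Barmpalias, Fang, Merkle, and Titov]
All c.a.\ reals are strongly c.a.\ $0$-speedable.
\end{theorem}

\begin{proof}
Rational numbers were treated in the proof of Theorem~\ref{thm:main}, so let $\seq{a_s}$ be a computable approximation of an irrational real $\gamma$. List all nonempty strings effectively and without repetition as $\sigma_0,\sigma_1,\ldots$, and let $I_n=I_{\sigma_n}$ and $w_n=|\sigma_n|\,2^{-|\sigma_n|}$. Then $w_n\to0$, and the prefixes of $\gamma$ witness~\eqref{eq:heavy}.

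Define $t$, $\seq{\delta_s}$, and $\seq{c_s}$ as in~\eqref{eq:detour}. The nonzero values $\delta_s$ are weights $w_n$ with pairwise distinct indices, so $\delta_s\to0$. Hence $\seq{c_s}$ is a computable approximation of $\gamma$. The last paragraph of the proof of Lemma~\ref{lem:nonrandom} uses only~\eqref{eq:heavy}, the convergence of $\seq{a_s}$, and the irrationality of $\gamma$. It therefore shows that $\seq{c_s}$ is $0$-speedable via $s\mapsto s+1$.
\end{proof}

\end{document}
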